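\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmquote}{Theorem}
\newtheorem*{qnquote}{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clly}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\title{Pro-$p$ completions and Orlik--Solomon algebras of arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We answer a question of Falk by showing that inerectible, parallel-irreducible matroids need not be determined by their Orlik--Solomon algebras. The examples come from a classification: the arrangements of two 3-connected chordal graphs have the same algebra, or groups with the same pro-$p$ completion, exactly when the cones on the graphs are related by mutations. We also show that a finite projective plane and its dual have the same rational algebra. In the positive direction, we prove that the pro-$p$ completion of the group of a rigid line arrangement determines its intersection lattice among all line arrangements.
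\end{abstract}

The cohomology ring of the complement of a complex hyperplane arrangement can be computed from its intersection lattice. How much of the lattice can be computed from the ring is an old problem \cite{Falk97,EF99,Falk01}. Falk asked whether two known constructions are the only sources of ambiguity. We will find a third, prove that it is the only new one for chordal graphs, and show that there is no ambiguity for rigid line arrangements.

Our strategy is the one by which Kropholler and Wilkes \cite{KW16}, building on Koberda \cite{Kob12}, distinguished right-angled Artin groups. The combinatorics is read off from the vanishing of cup products of classes of degree one, and this vanishing is visible in the pro-$p$ completion. For recent work in related directions see \cite{Liu26,Suciu26}.

We begin by fixing notation. All matroids are finite and simple, and \cite{Oxley} is our reference for them.

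\begin{defn}
An {\em arrangement} $\A$ in $\PP(V)$ is a finite set of distinct hyperplanes whose equations $\alpha_i$, $i\in E$, span the complex vector space $V^\ast$. Its complement is written $M(\A)$ and its {\em group} is $G(\A)=\pi_1M(\A)$. The linear dependences among the $\alpha_i$ define a matroid on $E$, which carries the same information as the intersection lattice. A {\em multiple flat} of a matroid is a flat of rank two with at least three elements.
\end{defn}

\begin{defn}
Take a matroid on $E$ and a commutative ring $k$. Let $\partial$ be the derivation of the exterior algebra $\bigwedge k^E$ which sends each basis vector $\varepsilon_i$ to $1$. The {\em Orlik--Solomon algebra} is the quotient of $\bigwedge k^E$ by the ideal generated by the elements $\partial(\varepsilon_{i_1}\wedge\dots\wedge\varepsilon_{i_m})$ with $\{i_1,\dots,i_m\}$ dependent. Let $U\subset k^E$ consist of the vectors with coordinate sum zero, let $R_X\subset U$ consist of those supported on $X$, and put
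\[K=\bigoplus_X{\textstyle\bigwedge^2}R_X\subset{\textstyle\bigwedge^2}U,\]
where $X$ runs over the multiple flats. A {\em cup isomorphism} between two matroids is a linear isomorphism $U\to U'$ carrying $K$ onto $K'$. Unless we say otherwise, $k=\C$.
\end{defn}

For an arrangement and $a\in U$, let $\eta_a$ be the closed 1-form $\sum a_i\,d\log\alpha_i$ on $M=M(\A)$.

\begin{thmquote}[Brieskorn, Orlik--Solomon; see \cite{OT92}]
The ring $H^\ast(M\times\C^\times;\Z)$ is the integral Orlik--Solomon algebra. Over $\Z$, the map $a\mapsto\eta_a/2\pi i$ identifies $U$ with $H^1(M;\Z)$, and the cup product maps $\bigwedge^2U$ onto the free abelian group $H^2(M;\Z)$ with kernel $K$. Over $\C$, the space $K$ is also the kernel of the map $a\wedge b\mapsto\eta_a\wedge\eta_b$ to 2-forms.
\end{thmquote}

Two elements of $E$ lie in exactly one flat of rank two. Hence $a\wedge b$ is the sum of the terms $a|_X\wedge b|_X$ over all such flats, and these terms lie in independent subspaces. Over a field this gives the criterion
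\begin{equation}\label{crit}
a\wedge b\in K\iff
\begin{array}{l}\text{on each flat of rank two, $a$ and $b$ are}\\ \text{proportional or both have sum zero.}\end{array}
\end{equation}

Different matroids can have isomorphic algebras. Eschenbrenner and Falk \cite{EF99} showed that the algebra of a parallel connection does not depend on the base points, and becomes that of the direct sum when a coloop is added. Pendergrass showed that isomorphisms survive truncation; see \cite{Falk01}. Call a matroid {\em inerectible} if it is not a truncation of a matroid of higher rank, and {\em parallel-irreducible} if it is neither a direct sum nor a parallel connection of smaller matroids.

\begin{qnquote}[Falk \cite{Falk01}; see also \cite{EF99}]
Must two inerectible, parallel-irreducible matroids with isomorphic Orlik--Solomon algebras be isomorphic?
\end{qnquote}

Isomorphisms of algebras are understood to be graded. The next proposition lets us treat the algebra and the pro-$p$ completion together. Its second half is the argument of \cite[Proposition 3]{KW16} with $\Z/p^m$ in place of $\Z/p$.

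\begin{prop}\label{cup}
Suppose that $\A$ and $\A'$ have isomorphic complex Orlik--Solomon algebras, or that $\widehat{G(\A)}_{(p)}\cong\widehat{G(\A')}_{(p)}$ for some prime $p$. Then there is a cup isomorphism between them.
\end{prop}
\begin{proof}
The algebra determines the pair $(\C^E,K)$. The span $U_0$ of the $R_X$ is the smallest subspace with $K\subset\bigwedge^2U_0$. So we obtain an isomorphism $U_0\to U_0'$ carrying $K$ to $K'$, which extends to $U$ because $|E|=|E'|$.

Now let $G=G(\A)$ and take coefficients $\Z/p^m$. The groups $H^1(\widehat G_{(p)})$, $H^1(G)$ and $H^1(M)$ all equal ${\rm Hom}(G,\Z/p^m)$. A central extension $H$ of $\widehat G_{(p)}$ by $\Z/p^m$ is a pro-$p$ group. If it splits over $G$, then the resulting map $G\to H$ extends to the completion and splits $H$. Thus $H^2(\widehat G_{(p)})$ injects into $H^2(G)$, which injects into $H^2(M)$, and these maps respect cup products. An isomorphism of pro-$p$ completions therefore gives compatible cup isomorphisms over all the rings $\Z/p^m$. Their limit is a cup isomorphism over $\Z_p$, and we extend scalars along any embedding $\Z_p\to\C$.
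\end{proof}

We first apply this to graphs. A connected graph $\Gamma$ defines the arrangement $\A_\Gamma$ of hyperplanes $z_v=z_w$, one for each edge, in $\PP(\C^{V(\Gamma)}/\C)$. Its matroid is the cycle matroid of $\Gamma$, and its multiple flats are the triangles. Recall that a graph is {\em chordal} if it has no induced cycle of length four or more.

Let $\Gamma^+$ be the cone on $\Gamma$, with apex $\infty$. For a graph $\Lambda$ containing a triangle, let $Y(\Lambda)$ be the variety of maps $z\colon V(\Lambda)\to\PP^1$ taking distinct values at adjacent vertices, modulo the free action of ${\rm PGL}_2(\C)$. Putting the apex at infinity gives $M(\A_\Gamma)=Y(\Gamma^+)$.

\begin{defn}
A {\em tetrahedron} of $\Lambda$ is a clique with four vertices. Let $\tau$ be a tetrahedron, $C$ a component of $\Lambda-\tau$, and $\kappa$ a double transposition of $\tau$. The corresponding {\em mutation} replaces each edge $va$ with $v\in C$ and $a\in\tau$ by the edge $v\kappa(a)$.
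\end{defn}

The name comes from Conway's mutation of knots, which uses the same symmetries of the four-punctured sphere.

\begin{prop}\label{mut}
Mutation does not change the isomorphism type of $Y(\Lambda)$.
\end{prop}
\begin{proof}
Double transpositions preserve the cross-ratio. So for each $z$ there is a unique M\"obius involution $g$ with $g(z_a)=z_{\kappa(a)}$ for $a\in\tau$, and it depends algebraically on $z$. Replace $z_v$ by $g(z_v)$ for all $v\in C$. The condition $z_v\neq z_a$ becomes $g(z_v)\neq z_{\kappa(a)}$, and the other conditions are unchanged. This map commutes with ${\rm PGL}_2(\C)$, and the same formula gives its inverse.
\end{proof}

We will see that mutations are exactly what is lost when a 3-connected chordal graph is reconstructed from its cup product. Identify $U$ with the space of weightings of the edges of $\Gamma^+$ which have sum zero at every vertex; the identification forgets the edges at $\infty$. For a tetrahedron $\tau=\{a,b,c,d\}$ of $\Gamma^+$ put
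\[[ab|cd]=\varepsilon_{ac}-\varepsilon_{ad}-\varepsilon_{bc}+\varepsilon_{bd}.\]
The three ways of splitting $\tau$ into pairs give three distinct lines $\C[ab|cd]$, which span a plane $R_\tau$. If $\infty\in\tau$, this is the plane $R_X$ of the triangle $\tau-\infty$.

The first part of the next proposition describes Falk's resonance variety \cite{Falk97} and is due to Schenck and Suciu \cite{SS06}. We include the short proof.

\begin{prop}\label{tetra}
Let $\Gamma$ be a connected graph.
\begin{enumerate}
\item The planes $R\subset U$ with $\bigwedge^2R\subset K$ are exactly the planes $R_\tau$.
\item Five distinct lines $\bigwedge^2R_\tau$ are linearly dependent if and only if the five tetrahedra are the faces of a 5-clique of $\Gamma^+$.
\item If $\sigma=\{a,b,c,d,e\}$ is a 5-clique, then $R_{\sigma-e}\cap(R_{\sigma-a}+R_{\sigma-b})=\C[ab|cd]$.
\end{enumerate}
\end{prop}
\begin{proof}
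Each $R_\tau$ has the property in (1), by \eqref{crit}. Conversely let $x,y$ span such a plane, and give each edge $e$ of $\Gamma$ the vector $\pi(e)=(x_e,y_e)\in\C^2$. By \eqref{crit}, two edges with independent vectors lie in a triangle whose three vectors sum to zero. Choose such a triangle, with vertices $1,2,3$. If $\pi$ vanishes elsewhere, we have the plane of that triangle.

Otherwise some further edge has a vector independent of two of these three, say of $\pi(13)$ and $\pi(23)$. This edge has the form $34$, and $\{1,2,3,4\}$ is a clique. Disjoint edges have proportional vectors, so $\pi(34)=\lambda\pi(12)$. Likewise $\pi(14)=-\pi(13)-\lambda\pi(12)$ is proportional to $\pi(23)=-\pi(13)-\pi(12)$. Hence $\lambda=1$, and opposite edges of the clique carry equal vectors. Any other edge with $\pi\neq0$ would have to meet all four edges of a 4-cycle in this clique, which is impossible. This proves (1).

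An odd permutation of $\tau$ acts on $R_\tau$ with determinant $-1$. So the rule $(a,b,c,d)\mapsto[ab|cd]\wedge[ac|db]$ defines a linear map from the simplicial 3-chains of the flag complex of $\Gamma^+$ to $K$. The tetrahedra containing $\infty$ map to a basis. The faces of a 5-clique containing $\infty$ therefore satisfy exactly one relation, and by the symmetry of the formulae so do those of any 5-clique. This relation spans an $S_5$-invariant line of chains, so it is the simplicial boundary.

These relations express every tetrahedron in terms of the basis, so every relation is a 3-cycle. In a non-zero 3-cycle each tetrahedron shares its four triangles with four different tetrahedra. If there are at most five tetrahedra in all, any two meet in a triangle and these triangles are distinct. They are then the faces of a 5-clique. This proves (2).

For (3), we have $[ab|cd]+[be|cd]+[ea|cd]=0$. On the other hand every element of $R_{\sigma-a}+R_{\sigma-b}$ has weight zero on $ab$, and the only such elements of $R_{\sigma-e}$ are the multiples of $[ab|cd]$.
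\end{proof}

We also need clique trees \cite{Gav74}. The maximal cliques of a connected chordal graph are the vertices of a tree in which those containing any given vertex span a subtree. The intersection of two adjacent maximal cliques separates the graph. So if the graph is 4-connected, adjacent maximal cliques share at least four vertices and each has at least five. Consequently:
\begin{itemize}
\item[$(\ast)$] every edge and every tetrahedron lies in a 5-clique, and any two 5-cliques containing a vertex $v$ are joined by a chain of 5-cliques in which consecutive terms share a tetrahedron containing $v$.
\end{itemize}
Mutation preserves chordality and 4-connectivity, since it only changes the way in which two graphs are glued along a tetrahedron.

\begin{theorem}\label{chordal}
Let $\Gamma,\Delta$ be 3-connected chordal graphs and $p$ a prime. The following are equivalent.
\begin{enumerate}
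\item Up to isomorphism, $\Gamma^+$ and $\Delta^+$ are related by a sequence of mutations.
\item The varieties $M(\A_\Gamma)$ and $M(\A_\Delta)$ are isomorphic.
\item The groups $G(\A_\Gamma)$ and $G(\A_\Delta)$ are isomorphic.
\item Their pro-$p$ completions are isomorphic.
\item The complex Orlik--Solomon algebras of $\Gamma$ and $\Delta$ are isomorphic.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{mut}, (1) implies (2). Clearly (2) implies (3) and (5), and (3) implies (4). By Proposition \ref{cup} it remains to deduce (1) from the existence of a cup isomorphism $\theta$.

By Proposition \ref{tetra}, $\theta$ induces a bijection $\Phi$ between the tetrahedra of $\Gamma^+$ and those of $\Delta^+$. It matches the faces of each 5-clique $\sigma$ with the faces of a 5-clique $\sigma'$, and conversely. Define a bijection $\beta_\sigma\colon\sigma\to\sigma'$ by
\[\Phi(\sigma-v)=\sigma'-\beta_\sigma(v).\]
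We wish to glue the maps $\beta_\sigma$ together.

By Proposition \ref{tetra}(3), for distinct $a,b,c,d\in\sigma$ the map $\theta$ sends $\C[ab|cd]$ to the line given by the images of $a,b,c,d$ under $\beta_\sigma$. So if $\sigma_1,\sigma_2$ share a tetrahedron $\tau$, the permutation $\beta_{\sigma_1}^{-1}\beta_{\sigma_2}$ of $\tau$ preserves each splitting of $\tau$ into pairs. It is therefore the identity or a double transposition.

It is the identity when $\sigma_1,\sigma_2$ lie in a 6-clique $\rho$. Indeed the six 5-cliques $(\rho-v)'$ meet pairwise in distinct tetrahedra, so they are the sets $\rho'-v'$ for some bijection $v\mapsto v'$ of $\rho$ with a six-element set $\rho'$. Then $\Phi(\rho-v-w)=\rho'-v'-w'$, and every $\beta_{\rho-v}$ is a restriction of this bijection.

Now let $\tau+x$ and $\tau+y$ be 5-cliques, with $x,y$ in the same component $C$ of $\Gamma^+-\tau$. Take a shortest path from $x$ to $y$ in $C$. Each vertex of $\tau$ is adjacent to both ends, and so by chordality to every vertex of the path. Each edge of the path thus spans a 6-clique with $\tau$. Hence the restriction of $\beta_{\tau+x}$ to $\tau$ depends only on $C$.

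Perform a mutation along $(\tau,C,\kappa)$. Tetrahedra and 5-cliques of the old and new graphs correspond: apply $\kappa$ to the vertices in $\tau$ of each clique meeting $C$, and leave the other cliques alone. Transport $\Phi$ by this correspondence. For $x\in C$ the restriction of $\beta_{\tau+x}$ to $\tau$ is composed with $\kappa$, and for $x\notin C$ it is unchanged. If $\tau_1\neq\tau$ is another tetrahedron, then either all the 5-cliques containing $\tau_1$ meet $C$ or none does. So the corresponding maps on $\tau_1$ are all composed with the same bijection.

We may therefore treat the tetrahedra one at a time, and after finitely many mutations the maps $\beta_\sigma$ agree on all common tetrahedra. By $(\ast)$ they define a map of graphs to $\Delta^+$. The maps $\beta_\sigma^{-1}$ define its inverse in the same way.
\end{proof}

\begin{rmk}
If $\Gamma$ is 4-connected, no tetrahedron separates $\Gamma^+$, so each condition is equivalent to $\Gamma\cong\Delta$.

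The classification also extends to all connected chordal graphs. Cut such a graph at its cut vertices and separating edges, and discard single edges. The remaining pieces are triangles and 3-connected graphs, and $M(\A_\Gamma)$ is the product of their complements and an algebraic torus, as in \cite{EF99}. By $(\ast)$, the tetrahedra belonging to one piece form one class of the equivalence relation generated by lying in a common 5-clique. So the proof matches the pieces of two graphs up to mutation of their cones, and $\dim U$ then gives the dimension of the torus.
\end{rmk}

This is enough to answer Falk's question.

\begin{theorem}\label{falk}
For each $m\geq4$ there are at least $\max(2,2^{m-4})$ real arrangements of rank $m+2$ whose matroids are inerectible, 3-connected and pairwise non-isomorphic, and whose complex complements are all isomorphic as varieties. In particular these matroids are parallel-irreducible and have the same integral Orlik--Solomon algebra.
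\end{theorem}
\begin{proof}
Let $S$ be the graph of a triangulated polygon whose $m$ triangles form a strip. It is described by a word of length $m-2$ in $L$ and $R$, recording whether the strip turns left or right at each inner triangle. The graph determines the word up to reversal and exchange of the two letters. This gives at least $2^{m-4}$ graphs, and two when $m=4$. Let $\Gamma$ be the cone on $S$, with apex $o$. It is chordal and 3-connected, so its matroid is 3-connected. Non-isomorphic graphs have non-isomorphic cones, and a 3-connected graph is determined by its cycle matroid \cite{Whi33}.

Let $bc$ be a diagonal of the polygon. Mutate $\Gamma^+$ along $\{\infty,o,b,c\}$, with $\kappa=(\infty\,o)(b\,c)$ and with $C$ the part of $S$ beyond this diagonal. Every vertex of $C$ is adjacent to both $\infty$ and $o$, so the effect is to turn over that part of the strip. This exchanges $L$ and $R$ in a terminal segment of the word. Any two words are related by such changes, so Proposition \ref{mut} shows that the complements are isomorphic.

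Finally, a matroid which truncates to that of $\Gamma$ has the same flats of rank two. Every edge of $S$ lies in a triangle with two edges at $o$, so the $m+2$ edges at $o$ span that matroid. Its rank is therefore at most $m+2$.
\end{proof}

\begin{rmk}
For $m=4$ the two graphs have seven vertices and fifteen edges. By the matrix-tree theorem they have $1463$ and $1488$ spanning trees, so even their Tutte polynomials differ.

With $z_o=0$, the isomorphism above is $z_v\mapsto z_bz_c/z_v$ for $v\in C$. It is a partial form of the Cremona maps studied as automorphisms in \cite{KuW19,SW23}. Its effect on $S$ is a Whitney twist, a move which also gives isomorphisms between Bestvina--Brady groups \cite{CR26}.

The same substitution gives a counterexample of rank four. Take the twelve planes
\[x,\ y,\ x\pm y,\qquad z,\ z\pm x,\ z-y,\qquad w,\ w\pm x,\ w-y\]
in $\PP^3$. The map $w\mapsto xy/w$ identifies their complement with that of the arrangement in which the last four are replaced by $w$, $w\pm y$, $w-x$. Each arrangement has exactly three multiple flats with four elements, and only in the first do these have a common element. Both are inerectible, as every plane lies in a pencil spanned by two coordinate planes. In both, removing a flat of rank at most two leaves a set of rank four, so they are parallel-irreducible.
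\end{rmk}

In rank three the answer over $\Q$ or $\C$ is also negative, for a different reason. For the Fano plane, the linear map used below appears in \cite{SW23} as a non-integral symmetry of the Bergman fan.

\begin{theorem}\label{planes}
Let $\Pi$ be a projective plane of order $q$, and $k$ a field in which $q\neq0$. Then $\Pi$ and its dual plane have isomorphic Orlik--Solomon algebras over $k$.
\end{theorem}
\begin{proof}
In rank three every four-element set is dependent, so the algebra is the quotient of $\bigwedge k^E$ by the ideal generated by $K$ and $\bigwedge^3U$. It is therefore enough to find a cup isomorphism.

Let $U',K'$ belong to the dual plane, so that $U'$ consists of the combinations $\sum c_XX$ of lines with $\sum c_X=0$. Define $\theta\colon U'\to U$ by sending each line to the sum of its points. Composing with the transpose of the incidence matrix gives multiplication by $q$, so $\theta$ is an isomorphism.

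A multiple flat of the dual plane is the pencil of lines through a point $i$. If $c\in U'$ is supported on this pencil, then $\theta(c)$ is zero at $i$ and equals $c_X$ on the rest of each line $X$ through $i$. Two such vectors are proportional on each line through $i$, and have sum zero on every other line. By \eqref{crit}, $\theta$ carries $K'$ into $K$. The dimensions of these spaces are equal.
\end{proof}

A projective plane is not a union of two lines, so it is parallel-irreducible. It is inerectible because any two lines span a flat of rank three in an erection, and every other point is collinear with two of their points. The Hall plane of order nine is not isomorphic to its dual \cite{LKT91}, so it gives a counterexample.

Finite projective planes cannot be realised over $\C$, and for complex line arrangements there is a result in the opposite direction. We obtain it by rebuilding the complement itself from the cup product. The argument is in the spirit of Bogomolov's use of commuting pairs in birational geometry \cite{Bog91}, and it works in all dimensions.

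\begin{defn}
An arrangement in $\PP(V)$ is {\em rigid} if
\begin{enumerate}
\item the graph on $E$ which joins two elements when they lie in a common multiple flat is 2-connected; and
\item every configuration of points in $\PP(V^\ast)$ which is sufficiently close to $([\alpha_i])$, and in which each multiple flat is still collinear, is projectively equivalent to $([\alpha_i])$.
\end{enumerate}
\end{defn}

For example the six lines of $\A_{K_4}$ are rigid, and a rigid line arrangement stays rigid when we add a line through two of its intersection points. The cycle matroid of a 2-connected graph is connected. So condition (1) implies that the $R_X$ span $U$, and that if they are divided into two non-empty families, the two spans have non-zero intersection.

\begin{theorem}\label{torelli}
Let $\A$ be a rigid arrangement in $\PP^d$, where $d\geq2$, and let $\A'$ be any arrangement with a cup isomorphism $\theta\colon U'\to U$. Then there is an arrangement $\A''$ in $\PP^d$, with the same index set and multiple flats as $\A'$, such that $M(\A'')\cong M(\A)$ as varieties.
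\end{theorem}
\begin{proof}
A linear map $\pi$ from $U$ to a vector space $W$ amounts to a family of points $p_i\in W$ up to translation, with $\pi(\varepsilon_i-\varepsilon_j)=p_i-p_j$. The map $\bigwedge^2\pi$ kills $K$ exactly when the points of each multiple flat are collinear. For $x\in M(\A)$, evaluating the forms $\eta_a$ at $x$ gives such a map $\pi_x$ onto the cotangent space. Its points are the $[\alpha_i]$ in the affine chart determined by $x$.

For each division of the $R_X$ into two non-empty families, choose a non-zero vector lying in both spans. Add to this finite list the vectors $\theta(\varepsilon_j-\varepsilon_k)$ for $j\neq k$ in $E'$. Fix $x$ so that $\pi_x$ kills nothing on the list, and let $W$ be the cotangent space at $x$.

The map $\pi_x\theta$ gives points $q_j\in W$, for $j\in E'$. They are distinct, they affinely span $W$, and they are collinear on each multiple flat of $\A'$. The functions $1+q_j(t)$ of $t\in W^\ast$ thus define an arrangement $\A''$ in $\PP(\C\oplus W^\ast)$ with $K'\subset K''$. Write $\eta''$ for its forms. For $a\in U$ put $\xi_a=\eta''_{\theta^{-1}a}$, and put $\xi_i=\xi_{\varepsilon_i-\varepsilon_1}$, where $1$ is a fixed element of $E$. The map $a\mapsto\xi_a$ is injective, and $\xi_a(0)=\pi_x(a)$. From now on $t$ lies in a small ball about $0$.

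The points $\xi_i(t)\in W$ are collinear on each multiple flat of $\A$. By rigidity they are the image of the $[\alpha_i]$ under a projective map. By condition (1), only the identity fixes all the $[\alpha_i]$, so this projective map is unique and depends holomorphically on $t$. Hence there are a holomorphic function $v(t)\in V$, with $[v(0)]=x$, and a $V$-valued 1-form $\beta$ such that
\[\xi_i=\frac{\alpha_i(\beta)}{\alpha_i(v)}\]
and such that $\alpha\mapsto(\alpha(v),\alpha(\beta))$ is an isomorphism $V^\ast\to\C\oplus W$ for each $t$.

Since $\xi_i$ is closed, the equation
\[\alpha(v)\,\alpha(d\beta)=\alpha(dv)\wedge\alpha(\beta)\]
holds for $\alpha=\alpha_i$. It is quadratic in $\alpha$, so it holds on the whole span of each multiple flat $X$. Let $\alpha_X$ be a non-zero element of this span with $\alpha_X(v)=0$. Then $\alpha_X(dv)\wedge\alpha_X(\beta)=0$. In other words, $\alpha_X$ is an eigenvector of the endomorphism $\gamma$ of $v^\perp\subset V^\ast$ defined by $(\gamma\alpha)(\beta)=\alpha(dv)$.

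Now $v^\perp$ is the cotangent space at $[v]$, and $\alpha_X$ spans $\pi_{[v]}(R_X)$. These lines span $v^\perp$. By the choice of $x$, they cannot be divided into two non-empty families with independent spans. So $\gamma$ is a scalar for each $t$.

Let $\phi(t)=[v(t)]$. Applying the definition of $\gamma$ to $\sum a_i\alpha_i/\alpha_i(v)\in v^\perp$ gives
\[\phi^\ast\eta_a=\gamma\,\xi_a\qquad(a\in U).\]
Both $\eta_a$ and $\xi_a$ are closed, so $d\gamma\wedge\xi_a=0$. The $\xi_a$ span $W$ at each point and $d\geq2$, so $\gamma$ is constant. If $\gamma$ were zero then $\phi$ would be constant, and $\xi_a$ would vanish identically for $a\in\ker\pi_x$. This kernel is non-zero, because $\pi_x$ maps each $R_X$ to a line. So $\gamma\neq0$ and $\phi$ is a local biholomorphism. Comparing the kernels of the wedge products gives $K''=K'$. A triple $j,k,l$ is dependent exactly when $(\varepsilon_j-\varepsilon_l)\wedge(\varepsilon_k-\varepsilon_l)$ lies in this kernel, so $\A''$ and $\A'$ have the same multiple flats.

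It remains to extend $\phi$. Take distinct $i,j,k$ in a multiple flat of $\A$, scale the equations so that $\alpha_i+\alpha_j=\alpha_k$, and let $F=\phi^\ast(\alpha_i/\alpha_k)$. Both $d\log F$ and $d\log(1-F)$ extend to regular algebraic forms on $M(\A'')$. Their ratio is $(F-1)/F$, so $F$ is rational. As $d\log F$ is regular, $F$ is a unit on $M(\A'')$. By condition (1), every $\phi^\ast(\alpha_i/\alpha_1)$ is therefore a unit, and $\phi$ extends to a morphism $M(\A'')\to M(\A)$.

The span of the $R_X$ is determined by $K$, so the corresponding subspaces for $\A''$ span $U'$. The graph in condition (1) is thus connected for $\A''$ as well, and the same argument extends $\phi^{-1}$ to a morphism. The two morphisms are inverse to each other on an open set, and so everywhere.
\end{proof}

In the plane we can now appeal to the following.

\begin{thmquote}[Jiang--Yau \cite{JY98}]
Two line arrangements in $\C\PP^2$ with homeomorphic complements have isomorphic intersection lattices.
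\end{thmquote}

The lattice of a line arrangement is determined by its index set and multiple flats. Combining this theorem with Proposition \ref{cup} and Theorem \ref{torelli} gives:

\begin{clly}
Let $\A$ be a rigid line arrangement, $\A'$ any line arrangement, and $p$ a prime. If $\widehat{G(\A)}_{(p)}\cong\widehat{G(\A')}_{(p)}$, or if the complex Orlik--Solomon algebras are isomorphic, then $\A$ and $\A'$ have isomorphic intersection lattices.
\end{clly}

We do not know whether Falk's question has a positive answer when it is restricted to complex line arrangements. The corollary leaves open the case in which neither arrangement is rigid.

\end{document}
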